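\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\slashed{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Bubbling of spinors without neck analysis]
{Bubbling of Spinors in the Super-Toda System without Neck Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jost, Zhou and Zhu
that the spinor energy lost by a sequence of solutions of the super-Toda
system with bounded energy is carried by finitely many bubbling solutions on
$\R^2$ or $\R^2\setminus\{0\}$. The energy identity is derived from Fatou's
lemma and the Sobolev inequality on dyadic squares, with no neck analysis and
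no reduction to a single bubble. The types of the bubbles are then determined
from circle means and a Pohozaev identity.
\end{abstract}

\maketitle

\section{Introduction}

The super-Toda system of Jost, Zhou and Zhu \cite{JZZ} is a version, with
commuting fields, of Olshanetsky's supersymmetric Toda lattice \cite{O}. It is
conformally invariant, so that sequences of solutions can lose energy by
concentration. The main theorem of \cite{JZZ} accounts for the energy lost by
the spinors. The purpose of this paper is to prove that theorem in a simpler way.

Fix a closed Riemann surface $(M,g)$ with a spin structure, Gaussian curvature
$K_g$ and Dirac operator $\D$. For real functions $u=(u_1,u_2)$ and spinors
$\psi=(\psi_1,\psi_2)$ put
\[
f_j=e^{2u_j}-\tfrac12e^{u_j}|\psi_j|^2,\qquad
E=\sum_{j=1}^2\big(e^{2u_j}+|\psi_j|^4\big),\qquad
A=\begin{pmatrix}2&-1\\-1&2\end{pmatrix}.
\]
The integral of $E$ is the \emph{energy}. The \emph{super-Toda system} is
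\begin{equation}\label{ST}
-\Delta u_j=(Af)_j-K_g,\qquad \D\psi_j=-e^{u_j}\psi_j,\qquad j=1,2.
\end{equation}
When only the pair $(u_j,\psi_j)$ is present, it reduces to the
\emph{super-Liouville equation} of \cite{JWZ},
\begin{equation}\label{SL}
-\Delta u_j=2f_j-K_g,\qquad \D\psi_j=-e^{u_j}\psi_j .
\end{equation}

The \emph{blow-up set} $\Sigma$ of a sequence of solutions $(u_n,\psi_n)$
consists of the limits of points $y_n$ with $u_{jn}(y_n)\to+\infty$ for some
$j$. A \emph{bubbling solution} is a limit, in $C^2_{loc}$ away from finitely
many points, of rescalings of the sequence at a point of $\Sigma$, considered up
to M\"obius transformations. One of the two rescaled functions is allowed to
tend to $-\infty$.

\begin{thm}[{\cite[Theorem 1.3]{JZZ}}]\label{main}
Let $(u_n,\psi_n)$ be solutions of \eqref{ST} with $\int_ME_n\le\Lambda$, and
let $\epsilon_1>0$ be the universal constant of Lemma \ref{gap}. After passing
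to a subsequence, $\Sigma$ is finite, $\psi_{jn}\to\psi_j$ in
$C^2_{loc}(M\setminus\Sigma)$, and there are finitely many bubbling solutions
$(u^a,\psi^a)$ of finite energy such that
\begin{equation}\label{identity}
\lim_{n\to\infty}\int_M|\psi_{jn}|^4
=\int_M|\psi_j|^4+\sum_a\int_{\R^2}|\psi_j^a|^4,\qquad j=1,2.
\end{equation}
Each of them is of one of the following four types.
\begin{itemize}
\item[(I.1--I.2)] It solves \eqref{ST} on $\R^2$ or on $\R^2\setminus\{0\}$, and
\[
\int_{\R^2}\big(e^{2u_1^a}+e^{2u_2^a}\big)\ge\epsilon_1,\qquad
\int_{\R^2}f_1^a>0,\qquad \int_{\R^2}f_2^a>0 .
\]
\item[(II.1--II.2)] For one index $j$, the pair $(u_j^a,\psi_j^a)$ solves
\eqref{SL} on $\R^2$ or on $\R^2\setminus\{0\}$, the other spinor vanishes, and
\[
\int_{\R^2}e^{2u_j^a}\ge\epsilon_1,\qquad \int_{\R^2}f_j^a>0 .
\]
\end{itemize}
\end{thm}

The proof in \cite{JZZ} follows the scheme of Ding and Tian \cite{DT}, as
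adapted to \eqref{SL} in \cite{JWZZ}. It reduces the problem to a single bubble,
shows by a case analysis that each dyadic annulus of the neck has small energy,
cuts the neck into pieces, and applies an elliptic estimate on each piece.
The later proofs for related equations that we know of, such as
\cite{JZZ2,LW,LZ}, use the same scheme.

None of these steps is needed here. We choose a maximal family of bubbles, and
we partition the domain into \emph{cells}: a cell is the part of a square of side
$4^{-m}$ on which $2^m\le|\psi_{jn}|<2^{m+1}$. By the Sobolev inequality, the
\emph{cube roots} of the spinor energies of the cells have a bounded sum.
If some energy were unaccounted for, a definite amount of it would therefore lie
in a single cell, and rescaling that cell would give one more bubble. The
relative position of the bubbles plays no role. This argument occupies Section 3.

Section 4 determines the types. It works with circle means, which replace the
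pointwise asymptotics, the holomorphic quadratic differential and the results on
\eqref{SL} used in \cite{JZZ}. It also settles a point that does not arise in the
one-bubble case written out there: a limit may have several punctures
(Remark \ref{example}). We show that at most two singular points remain on the
sphere, as the theorem requires, and also that type (I.2) never occurs.

Most of the tools are known. The two lemmas of Section 2 are versions of results
in \cite{JZZ}, the first going back to Brezis and Merle \cite{BM}, and we include
their proofs. Families of separated rescalings come from \cite{St,BC}.
Lemma \ref{cells} is a form of the partition of domain and range by which
Tintarev \cite[Section 3]{T} proves Solimini's cocompactness theorem \cite{So}.
Constraining groups of bubbles by a Pohozaev identity is familiar for the Toda
system \cite{JLW,LWZ}, and such an identity for \eqref{SL} is in \cite{JWZZ}.
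The idea of bounding integrals of $f_{jn}$ from below by means of
\eqref{identity} is taken from \cite[Section 6]{JZZ}.

\section{Concentration compactness and the energy gap}

This section contains the two local facts on which the proof is based.

In an isothermal chart with $g=e^{2\lambda}|dx|^2$, the fields $u_j+\lambda$ and
$e^{\lambda/2}\psi_j$ solve \eqref{ST} for the Euclidean metric, and the
integrals of $e^{2u_j}$, $|\psi_j|^4$ and $f_j$ are unchanged. In a chart we
always use these fields. Spinors are then $\mathbb C^2$-valued functions, and
$\D=e_1\partial_1+e_2\partial_2$ with constant skew-Hermitian matrices $e_l$ such
that $\D^2=-\Delta$.

Besides standard linear elliptic estimates, we use two classical inequalities.
By \cite[Theorem 1]{BM}, if $v$ has zero boundary values on a disc $B$, then
\begin{equation}\label{BM}
\|\Delta v\|_{L^1(B)}\le1\quad\Longrightarrow\quad\int_Be^{8|v|}\le C|B|.
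\end{equation}
Since the fundamental solution of $\D$ is $O(|x|^{-1})$, the
Hardy--Littlewood--Sobolev inequality gives, for compactly supported spinors,
\begin{equation}\label{HLS}
\|\phi\|_{L^4(\R^2)}\le C_0\|\D\phi\|_{L^{4/3}(\R^2)}.
\end{equation}

\begin{lm}\label{compact}
Let $(u_n,\psi_n)$ solve \eqref{ST}, with energy at most $\Lambda$, on open sets
exhausting a domain $\Omega\subset\R^2$. There are a subsequence and a finite set
$S\subset\Omega$ with the following properties. Each $\psi_{jn}$ converges in
$C^2_{loc}(\Omega\setminus S)$. Each $u_{jn}$ either does the same or tends to
$-\infty$ locally uniformly in $\Omega\setminus S$. The measures $e^{2u_{jn}}dx$
converge weakly, and each point of $S$ is an atom of at least one of the two
limits.
\end{lm}

\begin{proof}
Fix $\epsilon_0>0$ with $2\epsilon_0+\sqrt{\epsilon_0\Lambda}\le1$. Pass to a
subsequence with $e^{2u_{jn}}dx\rightharpoonup\mu_j$, and let $S$ be the set of
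atoms of $\mu_1+\mu_2$ of mass at least $\epsilon_0$. By the Cauchy--Schwarz
inequality, any other point is the center of a disc $B$ with
$\|\Delta u_{jn}\|_{L^1(B)}\le1$ for $j=1,2$ and large $n$.

Write $u_{jn}=v+h$, with $h$ harmonic and $v=0$ on $\partial B$. By \eqref{BM},
$h^+\le e^{u_{jn}}+|v|$ is bounded in $L^1(B)$, so $h$ is locally bounded above
and $e^{u_{jn}}$ is bounded in $L^8_{loc}(B)$. The Dirac equation bounds
$\psi_{jn}$ in $W^{1,8/3}_{loc}\subset L^\infty_{loc}$. Hence $\Delta u_{jn}$ is
bounded in $L^4_{loc}$.

Repeat the decomposition on a smaller disc. Now $v$ is bounded in $C^{1,1/2}$,
and again $h\le C$ locally. The estimates $|\nabla^kh|\le C_k(C-h)$ for the
nonnegative harmonic function $C-h$ bound all derivatives of $e^h$ locally. Thus
$e^{u_{jn}}$ is bounded in $C^{1,1/2}_{loc}$, and $\psi_{jn}$ and $v$ are bounded
in $C^{2,1/2}_{loc}$. By Harnack's inequality, along a subsequence $h$ converges
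or tends to $-\infty$. A diagonal argument and the connectedness of
$\Omega\setminus S$ finish the proof.
\end{proof}

Applied to a single solution, the same estimates show that distributional
solutions of \eqref{ST} or \eqref{SL} with finite energy are smooth.

\begin{lm}\label{gap}
Put $\epsilon_1=(2C_0)^{-2}$. Let $V\in L^2(\R^2)$ and $\psi\in L^4(\R^2)$ satisfy
$\D\psi=-V\psi$ outside a finite set. Then the equation holds weakly on $\R^2$,
and
\begin{itemize}
\item[a)] if $\int V^2\le\epsilon_1$, then $\psi=0$;
\item[b)] $\int_{|x|>R}|\psi|^4=O(R^{-\gamma})$ as $R\to\infty$, for some
$\gamma>0$.
\end{itemize}
\end{lm}

\begin{proof}
Let $\eta_R$ be a cutoff function supported in $B_{2R}$, equal to $1$ on $B_R$,
with $|\nabla\eta_R|\le C/R$. For $\phi\in L^4$ we have
\[
\big\||\nabla\eta_R|\,\phi\big\|_{4/3}\le C\|\phi\|_{L^4(B_{2R}\setminus B_R)},
\]
and this tends to zero both as $R\to0$ and as $R\to\infty$. The first limit
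removes the exceptional points. The second extends \eqref{HLS} to all
$\phi\in L^4$ with $\D\phi\in L^{4/3}$. Hence
$\|\psi\|_4\le C_0\|V\|_2\|\psi\|_4$, which gives a).

For b) we use Widman's hole-filling. Let $T(R)=\int_{|x|>R}|\psi|^4$, with $R$ so
large that $\int_{|x|>R}V^2\le\epsilon_1$. Apply \eqref{HLS} to $(1-\eta_R)\psi$
and absorb the term containing $V$. This gives $T(2R)\le C(T(R)-T(2R))$, that is,
$T(2R)\le\frac C{C+1}T(R)$. Now iterate.
\end{proof}

\section{Energy identity for spinors}

In this section we select the bubbles and prove the energy identity at one
blow-up point.

Apply Lemma \ref{compact} in finitely many charts covering $M$. For the resulting
subsequence the exceptional points are exactly those of $\Sigma$, because an atom
forces blow-up. So $\Sigma$ is finite and $\psi_{jn}\to\psi_j$ in
$C^2_{loc}(M\setminus\Sigma)$. From now on we work in a chart containing
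$\overline B_2$ in which $0$ is the only point of $\Sigma$, and we put
$Q=[-\frac12,\frac12)^2$.

A \emph{frame} is a sequence $F=(x_n,r_n)$ with $x_n\to0$ and $0<r_n\to0$. The
rescaled fields
\[
u^F_{jn}(y)=u_{jn}(x_n+r_ny)+\log r_n,\qquad
\psi^F_{jn}(y)=r_n^{1/2}\psi_{jn}(x_n+r_ny)
\]
solve \eqref{ST} on sets exhausting $\R^2$, with energy at most $\Lambda$. We call
$F$ \emph{convergent} if they satisfy the conclusion of Lemma \ref{compact}. Every
frame is convergent along a subsequence. Denote the exceptional set by $S^F$ and
the limit by $(u^F,\psi^F)$. We say that the index $j$ \emph{survives} if $u_j^F$
is finite, and otherwise put $e^{u_j^F}=0$.

The limit has finite energy by Fatou's lemma. Outside $S^F$ it solves \eqref{ST}
if both indices survive, and \eqref{SL} if exactly one does. We call $F$ a
\emph{bubble frame} if
\[
\int_{\R^2}\big(e^{2u_1^F}+e^{2u_2^F}\big)\ge\epsilon_1 .
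\]
By Lemma \ref{gap} a), \emph{if $\psi_j^F\ne0$, then $j$ survives and $F$ is a
bubble frame.}

Two frames $(x_n,r_n)$ and $(x_n',r_n')$ are \emph{separated} if
\[
\frac{r_n}{r_n'}+\frac{r_n'}{r_n}+\frac{|x_n-x_n'|}{r_n+r_n'}\to\infty .
\]
To include the unrescaled sequence in the notation, we put
$(x_n^0,r_n^0)=(0,1)$. This sequence is separated from every frame.

\begin{lm}\label{fatou}
Let $F^a=(x_n^a,r_n^a)$, $1\le a\le L$, be pairwise separated frames, and let
$g_n\ge0$ be measurable functions on $Q$, extended by zero. Suppose that
$(r_n^a)^2g_n(x_n^a+r_n^ay)\to g^a(y)<\infty$ almost everywhere, for
$0\le a\le L$. Then
\[
\sum_{a=0}^L\int_{\R^2}g^a\le\liminf_{n\to\infty}\int_Qg_n .
\]
\end{lm}

\begin{proof}
Fix $R>1$. The sets
\[
\big\{x:\ |x-x_n^a|<Rr_n^a,\ \ R^{-1}<(r_n^a)^2g_n(x)<R\big\},\qquad 0\le a\le L,
\]
are disjoint for large $n$. Indeed, a point common to the $a$-th and the $b$-th
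gives $R^{-1}<r_n^a/r_n^b<R$ and $|x_n^a-x_n^b|<R(r_n^a+r_n^b)$. Rescale the
integral of $g_n$ over each set, apply Fatou's lemma, and let $R\to\infty$.
\end{proof}

For each integer $m\ge0$, tile $Q$ by $16^m$ squares of side $4^{-m}$. The
\emph{cells} of a function $w\ge0$ on $Q$ are the sets
\[
P=\{x\in Q':\ 2^m\le w(x)<2^{m+1}\},
\]
where $m\ge0$ and $Q'$ is a square of the $m$-th tiling. They partition
$\{w\ge1\}$.

\begin{lm}\label{cells}
The cells of a nonnegative function $w\in W^{1,4/3}(Q)$ satisfy
\[
\sum_P\Big(\int_Pw^4\Big)^{1/3}\le C\int_Q\big(|\nabla w|^{4/3}+w^4\big).
\]
\end{lm}

\begin{proof}
Let $v=\min\{(w-2^{m-1})^+,2^{m-1}\}$, so that $w\le4v$ on $P$. The Sobolev
inequality on $Q'$ reads
$\|v\|_4\le C\big(\|\nabla v\|_{4/3}+4^m\|v\|_{4/3}\big)$. As
$(4^mv)^{4/3}\le2^{4m}$, it yields
\[
\Big(\int_Pw^4\Big)^{1/3}
\le C\int_{Q'\cap\{2^{m-1}<w<2^m\}}|\nabla w|^{4/3}
+C\,2^{4m}\big|Q'\cap\{w>2^{m-1}\}\big| .
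\]
Sum over $Q'$ and $m$, and use $\sum_{m:\,2^{m-1}<w}2^{4m}\le Cw^4$.
\end{proof}

Lemma \ref{fatou} with $g_n=e^{2u_{1n}}+e^{2u_{2n}}$ shows that no subsequence has
more than $\Lambda/\epsilon_1$ pairwise separated bubble frames. \emph{We fix a
subsequence and pairwise separated bubble frames $F^1,\dots,F^L$ for it, with
$L\ge0$ as large as possible.} Let $(u^a,\psi^a)$ be the limit in the frame $F^a$.

\begin{prop}\label{local}
For $j=1,2$,
\begin{equation}\label{loc}
\lim_{n\to\infty}\int_Q|\psi_{jn}|^4
=\int_Q|\psi_j|^4+\sum_{a=1}^L\int_{\R^2}|\psi_j^a|^4 .
\end{equation}
\end{prop}

\begin{proof}
Put $w_n=|\psi_{jn}|$. By Lemma \ref{fatou}, $\liminf\int_Qw_n^4$ is at least the
right side of \eqref{loc}. If \eqref{loc} fails, then along a subsequence
$\int_Qw_n^4$ exceeds the right side by at least some $2\delta>0$. Define
\[
K_n^a(R)=\{x\in Q:\ |x-x_n^a|<Rr_n^a,\ \ r_n^aw_n(x)^2<R\},\qquad 0\le a\le L.
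\]
For fixed $R$, rescaling and bounded convergence show that
$\limsup\int_{K_n^a(R)}w_n^4$ is at most the corresponding term on the right of
\eqref{loc}. Hence, if $R_n\to\infty$ slowly enough,
\[
\int_{N_n}w_n^4\ge\delta,\qquad\text{where }
N_n=Q\setminus\bigcup_{a=0}^LK_n^a(R_n).
\]

Since $N_n$ misses $K_n^0(R_n)$, we have $w_n^2\ge R_n$ on $N_n$. In particular
the cells of $w_n$ cover $N_n$. Moreover $w_n$ is bounded in $W^{1,4/3}(Q)$,
because $\psi_{jn}$ and $\D\psi_{jn}=-e^{u_{jn}}\psi_{jn}$ are bounded in
$L^{4/3}(B_2)$. Lemma \ref{cells} gives
\[
\delta\le\sum_{P\cap N_n\ne\emptyset}\int_Pw_n^4
\le C\sup_{P\cap N_n\ne\emptyset}\Big(\int_Pw_n^4\Big)^{2/3}.
\]
So there are cells $P_n$ with $\int_{P_n}w_n^4\ge c>0$, and points
$x_n\in P_n\cap N_n$. Let $r_n$ be the side of the square defining $P_n$. Then
$1\le r_nw_n^2<4$ on $P_n$. As $w_n(x_n)\to\infty$, we have $r_n\to0$ and
$x_n\to0$. Thus $F=(x_n,r_n)$ is a frame, and we may assume that it is convergent.

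The rescaled cell is a subset of $B_2$ of measure at least $c/16$ on which
$|\psi_{jn}^F|\ge1$. Therefore $\psi_j^F\ne0$, and $F$ is a bubble frame. If $F$
were not separated from some $F^a$, then $|x_n-x_n^a|/r_n^a$ and
$r_n^aw_n(x_n)^2<4r_n^a/r_n$ would be bounded along a subsequence. This would put
$x_n$ in $K_n^a(R_n)$, whereas $x_n\in N_n$. So $F$ can be added to the family,
contrary to the maximality of $L$.
\end{proof}

\section{The types of the bubbling solutions}

It remains to count the singular points of the bubbles and to find the sign of
$\alpha_j^a=\int_{\R^2}f_j^a$. Inequalities between vectors are meant
componentwise.

Let $F$ be a convergent frame, with $S=S^F$. Along a subsequence,
\[
\frac1{2\pi}f_n^F\,dy\ \rightharpoonup\
\nu=\frac1{2\pi}f^F\,dy+\sum_{p\in S}\sigma(p)\,\delta_p
\]
for certain vectors $\sigma(p)\in\R^2$. We always pass to such a subsequence, and
we put
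\begin{equation}\label{total}
\sigma(\infty)=\frac1{2\pi}\int_{\R^2}f^F+\sum_{p\in S}\sigma(p),\qquad
\beta(p)=A\sigma(p)\quad\text{for }p\in S\cup\{\infty\}.
\end{equation}

Whether or not $j$ survives, we have
\begin{equation}\label{green}
\nabla u_{jn}^F(y)\to-\int_{\R^2}\frac{y-z}{|y-z|^2}\,d(A\nu)_j(z)
\quad\text{locally uniformly in }\R^2\setminus S.
\end{equation}
Indeed, $\Delta u_{jn}$ is bounded in $L^1(M)$, hence so is $\nabla u_{jn}$, by
Green's formula on $M$. In the chart, $u_{jn}$ is therefore the logarithmic
potential of $(Af_n)_j|_{B_2}$ plus a harmonic function whose gradient is
uniformly bounded on $B_1$. After rescaling that gradient is $O(r_n)$. The
gradient of the potential converges as stated, since its kernel vanishes at
infinity and $f_n^F$ is bounded in $L^1$ and locally bounded outside $S$.

Suppose that $u_{jn}^F-c_n\to U$ locally uniformly outside $S$, for some constants
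$c_n$. By the divergence theorem, the mean $\overline U(r)$ of $U$ over a circle
$\partial B_r(p)$ avoiding $S$ satisfies
\begin{equation}\label{flux}
r\,\overline U'(r)=-(A\nu)_j(B_r(p)).
\end{equation}
Jensen's inequality then gives
\begin{equation}\label{jensen}
\int_{\partial B_r(p)}e^{2U}\ge2\pi r\,e^{2\overline U(r)}=
\begin{cases}
r^{1-2\beta_j(p)+o(1)}&\text{as }r\to0,\text{ if }p\in S,\\
r^{1-2\beta_j(\infty)+o(1)}&\text{as }r\to\infty.
\end{cases}
\end{equation}
Since $e^{2u_j^F}$ is integrable, it follows that
\begin{equation}\label{slopes}
\beta_j(\infty)\ge1\quad\text{and}\quad\beta_j(p)\le1\ \text{ for }p\in S,
\qquad\text{if $j$ survives.}
\end{equation}
If $j$ alone survives, then $(Af^F)_j=2f_j^F\ge-|\psi_j^F|^4$. For $U=u_j^F$ and
large $r$, \eqref{flux} and Lemma \ref{gap} b) give
$r\overline U'(r)\ge-\beta_j(\infty)-Cr^{-\gamma}$. So
$\overline U(r)\ge-\beta_j(\infty)\log r-C$, and the inequality in \eqref{jensen}
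shows that
\begin{equation}\label{strict}
\beta_j(\infty)>1\qquad\text{if $j$ alone survives.}
\end{equation}

We call the discs $D_n=B_{r_n}(x_n)$ of a frame \emph{isolated} if
$\int_{RD_n\setminus R^{-1}D_n}E_n\to0$ for every $R>1$, where $RD_n$ denotes the
concentric dilate. Their \emph{mass} is $\lim\frac1{2\pi}\int_{D_n}f_n$. In a
convergent frame $(x_n,r_n)$, the rescaled $E_n$ and $f_n$ converge locally
uniformly outside $S$ to integrable functions. Hence, whenever $\delta_n\to0$
slowly enough,
\begin{equation}\label{discs}
B_{\delta_nr_n}(x_n+r_np)\quad(p\in S)\qquad\text{and}\qquad B_{r_n/\delta_n}(x_n)
\end{equation}
are isolated discs with masses $\sigma(p)$ and $\sigma(\infty)$, respectively.

\begin{lm}\label{poh}
For $p\in S\cup\{\infty\}$, the vector $\sigma=\sigma(p)$ lies on the ellipse
\begin{equation}\label{ellipse}
\sigma_1^2-\sigma_1\sigma_2+\sigma_2^2=\sigma_1+\sigma_2 .
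\end{equation}
\end{lm}

\begin{proof}
For any Euclidean solution, $\xi_j=(y\cdot\nabla)\psi_j$ satisfies
$(\D+e^{u_j})\xi_j=-e^{u_j}(1+y\cdot\nabla u_j)\psi_j$. Pairing this with
$\psi_j$, we find
\[
2f_j\,(1+y\cdot\nabla u_j)
=\sum_l\partial_l\big(y_le^{2u_j}+\operatorname{Re}\langle e_l\xi_j,\psi_j\rangle\big).
\]
Sum over $j$, integrate over $B_1$, and use $f=-A^{-1}\Delta u$. With
$A^{-1}=(a^{jk})$, the result is
\begin{multline*}
\Big|\int_{B_1}(f_1+f_2)-\sum_{j,k}a^{jk}\int_{\partial B_1}
\big(\partial_ru_j\,\partial_ru_k-\tfrac12\nabla u_j\cdot\nabla u_k\big)\Big|\\
\le\sum_j\int_{\partial B_1}\big(e^{2u_j}+|\psi_j||\nabla\psi_j|\big).
\end{multline*}
Apply this in the frame of isolated discs of mass $\sigma$, along a convergent
subsequence. In that frame the energy tends to zero locally outside the origin. So
the right side tends to zero by Lemma \ref{compact}, and $\nu=\sigma\delta_0$. By
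\eqref{green}, the gradient of the $j$-th function tends to $-(A\sigma)_j\,y$ on
$\partial B_1$. We obtain $2\pi(\sigma_1+\sigma_2)=\pi\,\sigma\cdot A\sigma$, which
is \eqref{ellipse}.
\end{proof}

Pass to a subsequence and relabel the bubble frames so that
$r_n^1\le\dots\le r_n^L$.

\begin{lm}\label{quarter}
Let $F=F^b$, and suppose that $\alpha^a\ge0$ for $1\le a<b$. If $p\in S^F$, then
$\sigma(p)\neq0$, and each $\sigma_j(p)$ is either $0$ or at least $\frac14$.
\end{lm}

\begin{proof}
If the limit of $e^{2u_{jn}^F}dy$ has no atom at $p$, then $\sigma_j(p)=0$ by the
Cauchy--Schwarz inequality. Suppose that it has one, as it does for at least one
$j$. We show that $\sigma_j(p)\ge\frac14$.

Fix a closed disc about $p$ containing no other point of $S^F$. Among the discs
$B_\rho(y)$ contained in it, let $B_{\rho_n}(y_n)$ maximize
$\rho^{-1}\int_{B_\rho(y)}e^{2u_{jn}^F}$. Because of the atom the maximum tends to
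infinity, so $\rho_n\to0$ and $y_n\to p$. We may assume that the frame
$G=(x_n^b+r_n^by_n,\,r_n^b\rho_n)$ is convergent. Let $\tau$ denote its vector
$\sigma(\infty)$.

Normalize $U_n=u_{jn}^G-c_n$ by $\int_{B_1}e^{2U_n}=1$. By maximality,
$\int_{B_R(y)}e^{2U_n}\le R$ for every fixed disc and large $n$. These two
relations keep $U_n$ from tending to $+\infty$ or $-\infty$ outside $S^G$, even
along a subsequence, since small discs about $S^G$ carry little of the integral.
By \eqref{green}, a subsequence of $U_n$ thus converges outside $S^G$ to a function
$U$ with $\int_{B_R}e^{2U}\le R$ for all $R$. Now \eqref{jensen} gives
$(A\tau)_j\ge\frac12$. It suffices to prove
\begin{equation}\label{mono}
0\le\tau\le\sigma(p),
\end{equation}
for then $2\sigma_j(p)\ge2\tau_j\ge(A\tau)_j\ge\frac12$.

By \eqref{discs}, there are isolated discs $D_n'\subset D_n$, of radii $o(r_n^b)$,
with masses $\tau$ and $\sigma(p)$. Let $\chi_n$ be the indicator function of
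$D_n'$ or of $D_n\setminus D_n'$. We claim that along a subsequence
$\chi_n(x_n^a+r_n^ay)$ tends almost everywhere to a constant $c_a\in\{0,1\}$, with
$c_a=0$ unless $1\le a<b$. View either disc in the variable $y$. If its radius
tends to zero, as it does for $a=0$ and for $a\ge b$, its indicator function tends
to zero in measure. If its radius is bounded below, its boundary leaves every
compact set. Otherwise the surrounding annulus, whose energy tends to zero, would
contain a fixed disc for infinitely many $n$, although $e^{2u_1^a}+e^{2u_2^a}>0$
almost everywhere. The claim follows.

Apply Lemma \ref{fatou} to $g_n=\chi_nf_{kn}+|\psi_{kn}|^4\ge0$ and subtract
\eqref{loc}. We get
\[
\lim_{n\to\infty}\int\chi_nf_{kn}\ge\sum_{1\le a<b}c_a\alpha_k^a\ge0,\qquad k=1,2.
\]
The two choices of $\chi_n$ give \eqref{mono}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Choose disjoint charts at the points of $\Sigma$. Outside their squares $Q$ the
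spinors converge uniformly, so \eqref{identity} follows by adding the identities
\eqref{loc}. The lower bound $\epsilon_1$ holds by the definition of a bubble
frame. We check the remaining assertions for $F=F^1,\dots,F^L$ in this order.
Since $\alpha_j^a=0$ when $j$ does not survive, the hypothesis of
Lemma \ref{quarter} is available at each stage. Write $S=S^F$ and
$\alpha=\int f^F$. By symmetry we may assume that the index $2$ survives.

Let $p\in S$ and $\sigma=\sigma(p)$. By \eqref{slopes}, $2\sigma_2\le1+\sigma_1$.
As $\sigma\ge0$ and $\sigma\ne0$, the relation
\[
\sigma_1(\sigma_1-1)=\sigma_2(1+\sigma_1-\sigma_2)\ge\tfrac12\sigma_2(1+\sigma_1),
\]
which comes from \eqref{ellipse}, forces $\sigma_1\ge1$. It then gives
$\sigma_1(\sigma_1-1)\ge\sigma_2$. By Lemma \ref{quarter},
\begin{equation}\label{dich}
\text{either}\quad\sigma(p)=(1,0)\qquad\text{or}\qquad
\sigma_1(p)\ge\tfrac12(1+\sqrt2)>\tfrac65 .
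\end{equation}
In the first case $\beta_1(p)=2$, and in the second
$\beta_1(p)\ge\frac12(3\sigma_1-1)>1$. By \eqref{slopes}, the index $1$ therefore
does not survive when $S\ne\emptyset$. On the ellipse \eqref{ellipse} we have
$3(\sigma_1-1)^2\le4$, so in that case
\[
\sum_{p\in S}\sigma_1(p)=\sigma_1(\infty)\le1+\tfrac2{\sqrt3}<\tfrac{11}5 .
\]
In view of \eqref{dich}, only three cases remain.

\medskip
\noindent{\bf Case 1:} \emph{Both indices survive and $S=\emptyset$.} By
\eqref{total} and \eqref{slopes},
$\alpha=2\pi A^{-1}\beta(\infty)\ge(2\pi,2\pi)$. The bubble is of type (I.1).

\medskip
\noindent{\bf Case 2:} \emph{The index $2$ alone survives and $S$ has at most one
point.} By \eqref{total}, \eqref{slopes} and \eqref{strict},
\[
\alpha_2/\pi=\beta_2(\infty)-\sum_{p\in S}\beta_2(p)>0 .
\]
After a translation, the bubble is of type (II.1) or (II.2).

\medskip
\noindent{\bf Case 3:} \emph{The index $2$ alone survives, $S=\{p,q\}$, and
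$\sigma(p)=\sigma(q)=(1,0)$.} Here $\sigma_1(\infty)=2$, so
$\sigma_2(\infty)\in\{1,2\}$ by \eqref{ellipse}. Since $\beta_2(\infty)\ge1$, we
have $\sigma_2(\infty)=2$. Thus $\alpha_2=4\pi$, and the measure $\mu=(A\nu)_2$ has
total mass $2$.

We show that $\infty$ is a removable singularity. In complex notation,
\eqref{green} reads $2\partial_zu_2^F=-\int(z-\zeta)^{-1}d\mu(\zeta)$. The
transformed function $v(z)=u_2^F(1/z)-2\log|z|$ therefore satisfies
\[
2\partial_zv=\int\Big(\frac1{z(1-z\zeta)}-\frac1z\Big)d\mu(\zeta)
=-\int_{\zeta\ne0}\frac{d\mu(\zeta)}{z-1/\zeta}.
\]
So near $0$, the distribution $-\frac1{2\pi}\Delta v$ is the image of $\mu$ under
$\zeta\mapsto1/\zeta$, which has no atom at $0$. The Dirac equation also holds
across $0$, by Lemma \ref{gap}. The transformed pair is thus a distributional
solution of \eqref{SL} near $0$ with finite energy, and hence smooth.
Consequently the bubble is a solution on $\mathbb S^2\setminus\{p,q\}$. A M\"obius
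transformation taking $p,q$ to $0,\infty$ preserves all the integrals in the
theorem and makes it a bubble of type (II.2).
\qed

\begin{rem}\label{example}
Case 3 does occur, already for $\psi=0$. With $\gamma_n(z)=(n(z^2-1),z,1)$, the
formulas
\[
e^{2u_{1n}}=\tfrac12\Delta\log|\gamma_n|^2,\qquad
e^{2u_{2n}}=\tfrac12\Delta\log|\gamma_n\wedge\gamma_n'|^2
\]
define solutions of energy $8\pi$ that extend to $\mathbb S^2$, and
\[
e^{2u_{2n}}\to\frac{8|z^2-1|^2}{(|z^2+1|^2+4|z|^2)^2}.
\]
Composing them with dilations gives a blow-up sequence on $\mathbb S^2$ with a
rescaled limit that is singular at both $1$ and $-1$. This is why bubbling
solutions are taken up to M\"obius transformations.
\end{rem}

\end{document}
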